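\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}

\title[Finitely many orbits and Mori dream spaces]
{Varieties with finitely many orbits need not be Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a nonsingular projective variety on which a semisimple
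group acts with finitely many orbits, and whose Cox ring is not
finitely generated. The action has complexity two, the least possible
value. The nef and effective cones are rational polyhedral and all nef
divisors are globally generated, but the section ring of an explicit
big divisor is not finitely generated. We also obtain examples with a
unique closed orbit. The ground field is algebraically closed of any
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

A normal projective variety $X$ with finitely generated class group is
a {\it Mori dream space} if its Cox ring is finitely generated. Then
the section ring of every divisor is finitely generated, and for
$\mQ$--factorial $X$ the minimal model program can be carried out for
every divisor \cite{HK00}.

\smallskip

Group actions provide many such varieties. Let a connected reductive
group $G$ act on $X$. The {\it complexity} of the action is the
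codimension of a general orbit of a Borel subgroup, and $X$ is
{\it spherical} if the complexity is zero. Mori theory was worked out
for spherical varieties by Brion \cite{Br93}, and for unirational
varieties of complexity at most one by Brion and Knop \cite{BK94}. All
these are Mori dream spaces, by the finite generation theorem of Knop
\cite{Kn93}.

\smallskip

In higher complexity, a dense orbit does not suffice. For example, the
blow--up of $\mP^3$ at nine very general points of a plane has a dense
orbit under a vector group, and is not a Mori dream space. But here the
number of orbits is infinite, whereas a spherical variety has finitely
many orbits. In fact, a homogeneous space of $G$ is spherical if and
only if {\it all} its equivariant completions have finitely many orbits
(see \cite{Ak85}, in characteristic zero). This raises the question
whether a {\it given} projective variety with finitely many orbits is a
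Mori dream space. The same question arises for varieties with a unique
closed orbit, whose nef cone is simplicial and consists of globally
generated classes by a theorem of Brion \cite{Br03}. To our knowledge,
neither question has been answered.

\smallskip

We show that both answers are negative, even for nonsingular varieties.
Under either hypothesis the cone of curves is rational polyhedral
(Proposition \ref{cone}). However, there is a nonsingular projective
variety of dimension $20$ on which $\SL(2)^9$ acts with finitely many
orbits, and which carries a big divisor whose section ring is not
finitely generated. Its complexity is two, so Knop's bound cannot be
improved by assuming finiteness of the number of orbits. Its nef and
effective cones are rational polyhedral, and all its nef divisors are
globally generated (Theorem \ref{main}). It follows that every
semisimple group of rank at least $17$ acts with finitely many orbits
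on a nonsingular projective variety which is not a Mori dream space
(Corollary \ref{rank}).

\smallskip

A variant of the construction gives a nonsingular example with a unique
closed orbit, and a normal example satisfying both hypotheses at once
(Theorem \ref{simple}). For a vector group there is a normal example
with finitely many orbits already in dimension three (Proposition
\ref{threefold}).

\smallskip

The obstruction to finite generation is that of Nagata's counterexample
to Hilbert's fourteenth problem \cite{Na59}. Its version with nine
points is due to Steinberg \cite{St97}, its interpretation by Cox rings
to Mukai \cite{Mu04}, and the use of elliptic surfaces over arbitrary
fields to Totaro \cite{To08}. The open orbit in Theorem \ref{main} is
essentially the quotient of $\SL(2)^9$ by a Nagata group. What is new is
that this homogeneous space has a nonsingular completion with finitely
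many orbits, provided that the nine points lie on a triangle.

\section{Cones of curves and finite generation}

We work over an algebraically closed field $K$. For a Weil divisor $D$
on a normal variety $W$, put
$$
R(W,D)=\bigoplus_{m\ge 0}H^0(W,\cO_W(mD)).
$$
We do not require Mori dream spaces to be $\mQ$--factorial. If $X$ is a
Mori dream space and $D,\Delta$ are Weil divisors, then the algebra
$\bigoplus_{m,k\ge 0}H^0(X,\cO_X(mD+k\Delta))$ is finitely generated
(see \cite[Chapter 1]{ADHL15}).

\begin{lemma}\label{open}
If $W$ is an open subset of a Mori dream space $X$, then $R(W,D)$ is
finitely generated for every Weil divisor $D$ on $W$.
\end{lemma}

\begin{proof}
Extend $D$ to $X$, and let $\Delta$ be the sum of the prime divisors
contained in $X\setminus W$. Since $X$ is normal, the above bigraded
algebra maps onto $R(W,D)$.
\end{proof}

We will use the theorem of Had\v{z}iev and Grosshans: if a connected
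reductive group acts rationally on a finitely generated commutative
algebra, then the invariants of a maximal unipotent subgroup form a
finitely generated algebra \cite[Theorem 9.4]{Gr97}.

The first step of Mori theory causes no difficulty for our varieties.
We record this for comparison; the argument is standard.

\begin{proposition}\label{cone}
Let a connected linear algebraic group act on a normal projective
variety $X$ with finitely many closed orbits. Then the cone of effective
one--cycles of $X$ is generated by finitely many rational curves.
\end{proposition}

\begin{proof}
Let $B$ be a Borel subgroup. By \cite{Hi84}, the cone is generated by
the $B$--stable curves. Every $B$--fixed point lies in a closed orbit,
and each closed orbit contains exactly one. So there are finitely many
of them, and every $B$--stable curve $C$ is an orbit closure. Embed $X$
equivariantly in a projective space. As a variety, $B$ is open in an
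affine space, and the orbit maps are given by polynomials of bounded
degree. Restricting them to a general line shows that $C$ is rational
of bounded degree. Curves of bounded degree have finitely many numerical
classes.
\end{proof}

We now describe the surface that underlies all our examples. Let
$V=K^3$, with coordinates $x_1,x_2,x_3$. For a non--zero polynomial $f$
on $V$ and a non--zero $v\in V$, let $\deg_v f$ be the degree of
$f(x+sv)$ in the variable $s$. If $f$ is homogeneous of degree $d$, then
$d-\deg_v f$ is the multiplicity of $f$ at the point $[v]$ of the plane
$\mP(V)$.

Choose a nonsingular plane cubic and three general lines, and take these
lines to be $x_1=0$, $x_2=0$, $x_3=0$. They meet the cubic in nine
distinct points $[v_1],\ldots,[v_9]$. No further line contains three of
these points. Indeed, in the group law of the cubic, we have chosen
three general triples with sum zero, so a sum of one point from each
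triple is non--zero. Write $v_i=(v_{i1},v_{i2},v_{i3})$, and put
$$
I_j=\{i~\vert~v_{ij}\ne 0\}\qquad (j=1,2,3).
$$
Every $v_i$ has exactly one zero coordinate. Thus the complements of
$I_1,I_2,I_3$ partition $\{1,\ldots,9\}$ into three triples.

Let $\Sigma$ be the blow--up of $\mP(V)$ at the nine points, $h$ the
class of a line, and $e_1,\ldots,e_9$ the exceptional curves. For
$d\in\mZ$ and $\lambda\in\mZ^9$, put
$$
[d;\lambda]=dh-\sum_{i=1}^9(d-\lambda_i)e_i\in\Pic(\Sigma).
$$
The sections of this class are the forms $f$ of degree $d$ such that
$\deg_{v_i}f\le\lambda_i$ for all $i$. In this notation
$-K_{\Sigma}=[3;2,\ldots,2]$. The next lemma is classical; compare
\cite{To08}.

\begin{lemma}\label{surface}
The class $-K_{\Sigma}$ is nef, and $\Sigma$ contains infinitely many
$(-1)$--curves. Any open cone in $\Pic(\Sigma)_{\mR}$ that contains
$-K_{\Sigma}$ contains all but finitely many of their classes.
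\end{lemma}

\begin{proof}
The cubic and the triangle span a pencil with nine reduced base points.
It defines an elliptic fibration $\Sigma\rightarrow\mP^1$ with fibers
in $\vert-K_{\Sigma}\vert$ and with sections $e_i$. A reducible member
of the pencil contains a line, and this line passes through three base
points. It is therefore a side of the triangle, so that the triangle is
the only reducible fiber. By the Shioda--Tate formula \cite{Sh90}, the
Mordell--Weil group has rank $10-2-2=6$. Hence there are infinitely many
sections, and they are $(-1)$--curves by adjunction.

A $(-1)$--curve $C$ is determined by its class $dh-\sum m_ie_i$, and
$\sum m_i^2=d^2+1$. So $d$ tends to infinity along any sequence of
distinct $(-1)$--curves, and the classes $C/d$ are bounded. A limit point
$\gamma$ of these classes satisfies $\gamma^2=\gamma\cdot K_{\Sigma}=0$
and $\gamma\cdot h=1$. As $K_{\Sigma}^2=0$, the Hodge index theorem gives
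$\gamma=-K_{\Sigma}/3$.
\end{proof}

\begin{lemma}\label{criterion}
Let $A$ be a $K$--algebra graded by $\Pic(\Sigma)$. Assume that the
degrees of its non--zero components are effective, and that they include
positive multiples of infinitely many $(-1)$--curves. Then $A$ is not
finitely generated.
\end{lemma}

\begin{proof}
Each $(-1)$--curve spans an extremal ray of the effective cone, and
distinct curves span distinct rays. So any system of homogeneous
generators of $A$ has a member of non--zero degree on each of infinitely
many rays.
\end{proof}

\section{A nonsingular variety with finitely many orbits}

Let $G=\SL(2)^9$. We denote by $B$ and $B^-$ the upper and lower
triangular Borel subgroups, by $U$ and $U^-$ their unipotent radicals,
and by $T$ the diagonal torus. Write the $i$--th component of an element
of $B$ as
$\left(\begin{smallmatrix}a_i&a_ic_i\\0&a_i^{-1}\end{smallmatrix}\right)$.
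Then $B$ acts linearly on the space $K^9\times V$ of pairs $(t,x)$ by
\begin{equation}\label{action}
t_i\mapsto a_i^{-2}t_i,\qquad x\mapsto x+\sum_{i=1}^9c_it_iv_i.
\end{equation}
The open subset $Y^0\subset\mP(K^9\times V)$ where all $t_i\ne 0$ is a
single $B$--orbit. The isotropy group in $U$ of the point
$(1,\ldots,1;0)$ is the Nagata group $\{c~\vert~\sum c_iv_i=0\}$.

We complete $Y^0$ as follows. In $\mP^8=\mP(K^9)$, the equations $t_i=0$
$(i\in I_j)$ define a plane $\Pi_j$, and the three planes are pairwise
disjoint. Let $S$ be the blow--up of $\mP^8$ along them, with exceptional
divisors $E_1,E_2,E_3$ and hyperplane class $H$. This is a nonsingular
projective toric variety. The line bundle
$$
L_j=\cO_S(H-E_j)
$$
is generated by its sections $t_i$, $i\in I_j$. Let $P_j\rightarrow S$ be
the $\mP^1$--bundle obtained by adding a section at infinity to the total
space of $L_j$, and put
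$$
Y=P_1\times_S P_2\times_S P_3.
$$
We identify $x_j$ with the tautological fiber coordinate of $L_j$. Then
$Y^0$ becomes an open subset of $Y$, and the action \eqref{action}
extends to $Y$. Indeed, $T$ acts on $S$ and on each $L_j$, while $U$ acts
trivially on $S$ and translates $L_j$ by the global section
$\sum_i c_iv_{ij}t_i$.

Our variety is the homogeneous bundle
$$
X=G\times^B Y
$$
over $G/B=(\mP^1)^9$. It is obtained from a $\mP^8$--bundle by blowing up
three disjoint subbundles and then taking three $\mP^1$--bundles. So $X$
is nonsingular and projective, of dimension $20$. We regard $Y$ as the
fiber over the base point of $G/B$.

\begin{lemma}\label{orbits}
The group $B$ has finitely many orbits in $Y$.
\end{lemma}

\begin{proof}
Since $T$ has finitely many orbits in $S$, it suffices to treat the
action of the isotropy group of a point $s\in S$ on the fiber
$Y_s\cong(\mP^1)^3$. This group contains $U$, and also the subgroup
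$\mG_m\subset T$ where all the $a_i$ have the same value $a$. The latter
acts on $V_s=\bigoplus_j L_{j,s}$ by multiplication by $a^2$. The group
$U$ acts on $V_s$ by the translations in the subspace $W_s$ spanned by
the nine vectors
$$
(v_{i1}t_i,\,v_{i2}t_i,\,v_{i3}t_i)\in V_s .
$$
Each of these vectors has a zero coordinate. On the other hand, no
coordinate vanishes on all of them, because the $t_i$, $i\in I_j$,
generate $L_j$. Hence they do not all lie on one line, and $W_s$ has
codimension at most one in $V_s$.

Now $Y_s$ is the disjoint union of eight vector spaces
$\bigoplus_{j\in J}L_{j,s}$, where $J$ is the set of finite coordinates.
On each of them, $U$ acts by the translations in the projection of $W_s$,
which has codimension at most one, and $\mG_m$ acts by homotheties. So
each of them consists of at most two orbits.
\end{proof}

Next we describe the divisors of $X$. The group $U^-$ consists of the
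tuples of matrices
$\left(\begin{smallmatrix}1&0\\z_i&1\end{smallmatrix}\right)$, and
$U^-\cdot Y\cong\mA^9\times Y$ is open in $X$. Its complement is the
union of the divisors $Z_i=(z_i=\infty)$, pulled back from $(\mP^1)^9$.

The complement of $Y^0$ in $Y$ consists of $B$--stable divisors: the
preimages of the $E_j$, the preimages $D_i$ of the strict transforms of
the hyperplanes $t_i=0$, and the divisors $F_j=(x_j=\infty)$. We use the
same letters for the induced $G$--stable divisors of $X$. Likewise, $H$
will denote the class on $X$ induced by $\cO(1)$, with the linearization
given by \eqref{action}. By construction, $\Pic(X)$ has the basis
$H,E_j,F_j,Z_i$.

A homogeneous polynomial of degree $n$ in $(t,x)$ defines a rational
section of $nH$ on $\mA^9\times Y$, independent of $z$, and hence a
$U^-$--invariant rational section on $X$. For an irreducible form $f$ on
$V$, let $N_f$ be the closure in $X$ of the prime divisor $f=0$ of
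$\mA^9\times Y^0$. We write $N_j$ for $N_{x_j}$.

\begin{lemma}\label{divisors}
For any monomial $t^{\nu}$ and any non--zero form $f$ on $V$, the section
$t^{\nu}f(x)$ has a pole of order $2\nu_i+\deg_{v_i}f$ along $Z_i$.
Moreover, the following linear equivalences hold:
\begin{align}
H+2Z_i&\sim D_i+\sum_{j,\; i\in I_j}E_j,\label{eqD}\\
N_j&\sim H-E_j+F_j+\sum_{i\in I_j}Z_i,\label{eqN}\\
N_f&\sim dH+\sum_j(\deg_{x_j}f)F_j+\sum_i(\deg_{v_i}f)Z_i.\label{eqf}
\end{align}
Here $f$ is an irreducible form of degree $d$, not proportional to a
coordinate, and $\deg_{x_j}f$ is its degree in the variable $x_j$.
\end{lemma}

\begin{proof}
Put $z'=1/z_i$. In the $i$--th factor of $G$ we have
$$
\begin{pmatrix}1&0\\z_i&1\end{pmatrix}=
\begin{pmatrix}z'&-1\\1&0\end{pmatrix}
\begin{pmatrix}z_i&1\\0&z_i^{-1}\end{pmatrix}.
$$
The first matrix on the right trivializes $X\rightarrow G/B$ near the
generic point of $Z_i=(z'=0)$. By \eqref{action}, the coordinates
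$(t',x')$ on $Y$ in this trivialization satisfy
\begin{equation}\label{transition}
t_i=\frac{t'_i}{z'^2},\qquad t_k=t'_k\quad(k\ne i),\qquad
x=x'-\frac{t'_i}{z'}\,v_i .
\end{equation}
This gives the first assertion.

As a section of $H$, the coordinate $t_i$ vanishes to order one along
$D_i$ and along those $E_j$ with $i\in I_j$. The coordinate $x_j$ vanishes
to order one along $N_j$ and $E_j$, and has a simple pole along $F_j$. The
two other coordinates of $x$ remain independent on $E_j$, so $f$ does not
vanish along $E_j$ unless $x_j$ divides $f$. Taking the divisors of $t_i$,
$x_j$ and $f$ now yields the three formulas.
\end{proof}

\begin{theorem}\label{main}
The nonsingular projective variety $X$ has the following properties.

\begin{enumerate}

\item
The group $G$ has finitely many orbits in $X$, and the complexity of the
action is two.

\item
The nef cone of $X$ is rational polyhedral, and every nef divisor is
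globally generated.

\item
The cone of effective divisors is generated by the divisors
$D_i,Z_i,E_j,F_j,N_j$.

\item
The divisor
$$
M=12H+12(F_1+F_2+F_3)+4(Z_1+\cdots+Z_9)
$$
is big, and the ring $R(X,M)$ is not finitely generated. In particular,
$X$ is not a Mori dream space.

\end{enumerate}
\end{theorem}

\begin{proof}
(1) The $G$--orbits in $X$ correspond to the $B$--orbits in $Y$, so Lemma
\ref{orbits} applies. The $B^-$--orbits in $\mA^9\times Y^0$ with $x\ne 0$
are the fibers of the map $(z,t,x)\mapsto[x]\in\mP(V)$, and these have
codimension two.

(2) First, each $N_j$ is globally generated. Indeed, $N_j\cap Y$ is the
preimage of the zero section of $P_j$. It contains no $U$--orbit, since
$U$ acts non--trivially on every fiber of $L_j$. Every $G$--orbit meets
$Y$, so $N_j$ contains no $G$--orbit. Thus the translates of $N_j$, which
are linearly equivalent, have no common point. (This argument of Knop is
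used in \cite[Lemma 4]{Br03}.)

By \eqref{eqN}, any divisor on $X$ is linearly equivalent to a unique
$$
D=aH-\sum_j m_jE_j+\sum_j d_jN_j+\sum_i\lambda_iZ_i .
$$
Assume that $D$ is nef. Intersecting with a line in a fiber of
$Y\rightarrow S$ on which only $x_j$ varies, we get $d_j\ge 0$. The section
$S_{\infty}=(x_1=x_2=x_3=\infty)$ of $Y\rightarrow S$ meets no $N_j$ and no
$Z_i$. So $aH-\sum m_jE_j$ is nef on $S$.

To obtain the remaining inequalities, fix $i$ and let $l=l(i)$ be the
index with $v_{il}=0$. The $i$--th coordinate point of $\mP^8$ lies in
$\Pi_l$. Choose a $T$--fixed point $s\in S$ above it. At $s$, the bundles
$\cO(H)$ and $L_j$ $(j\ne l)$ are generated by $t_i$, and $L_l$ is
generated by some $t_k$ with $k\ne i$. Let $y\in Y$ be the origin of
$V_s$, and let $C_i$ be the closure of the orbit of $y$ under the $i$--th
factor of $U^-$. This is a projective line with coordinate $z_i$. It meets
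$Z_i$ once, and no other $Z_k$. In the chart \eqref{transition}, it lies
above $s$ and is given by
$$
x'_j/t'_i=v_{ij}/z'\quad(j\ne l),\qquad x'_l/t'_k=0 .
$$
Thus $F_j\cdot C_i=1$ for $j\ne l$, and $F_l\cdot C_i=0$. Since
$t_i=t'_i/z'^2$ and $t_k=t'_k$, we also have
$$
H\cdot C_i=(H-E_j)\cdot C_i=-2\quad(j\ne l),\qquad (H-E_l)\cdot C_i=0 .
$$
By \eqref{eqN}, it follows that $N_j\cdot C_i=0$ for all three indices $j$.
So $D\cdot C_i=\lambda_i-2(a-m_l)$. We have shown that a nef divisor
satisfies
\begin{equation}\label{nef}
d_j\ge 0,\qquad aH-\sum_j m_jE_j\text{ is nef on }S,\qquad
\lambda_i\ge 2(a-m_{l(i)}).
\end{equation}

Conversely, assume \eqref{nef}. As $S$ is toric, $aH-\sum m_jE_j$ is
generated on $S$ by monomials $t^{\nu}$. These satisfy $\sum_i\nu_i=a$ and
$\sum_{i\in I_j}\nu_i\ge m_j$. Since $i\notin I_{l(i)}$, we get
$2\nu_i\le 2(a-m_{l(i)})\le\lambda_i$. By Lemma \ref{divisors}, these
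monomials extend to global sections of $D-\sum d_jN_j$ on $X$. The base
locus of that divisor is $G$--stable and does not meet $Y$, so it is empty.
Hence $D$ is globally generated. Finally, the conditions \eqref{nef}
define a rational polyhedral cone.

(3) By Borel's fixed point theorem, every non--empty complete linear
system on $X$ contains a $B^-$--stable divisor. The description of the
$B^-$--orbits in (1) shows that the $B^-$--stable prime divisors are the
$D_i,Z_i,E_j,F_j$ and the $N_f$. Let $f$ be as in \eqref{eqf}, and put
$\lambda_i=\deg_{v_i}f$ and $\vert\lambda\vert=\sum\lambda_i$. The class
$[d;\lambda]$ is effective and $-K_{\Sigma}$ is nef, so that
$\vert\lambda\vert\ge 6d$. Therefore all coefficients on the right side of
$$
dH+\sum_i\lambda_iZ_i=
\sum_i\frac{d\lambda_i}{\vert\lambda\vert}(H+2Z_i)+
\Big(1-\frac{2d}{\vert\lambda\vert}\Big)\sum_i\lambda_iZ_i
$$
are non--negative. We conclude by \eqref{eqD} and \eqref{eqf}.

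(4) We have
$M=\frac43\sum_i(H+2Z_i)+\frac43\sum_iZ_i+12\sum_jF_j$. By \eqref{eqD},
this is a combination with positive coefficients of all the effective
divisors $D_i,Z_i,E_j,F_j$, which span $\Pic(X)$. So $M$ is big.

The group $G$ is simply connected, so it acts rationally on $R=R(X,M)$. By
the theorem of Had\v{z}iev and Grosshans, it suffices to show that
$R^{U^-}$ is not finitely generated. A $U^-$--invariant section of $mM$ is a
rational section of $12mH$ that is independent of $z$, with poles of order at
most $12m$ along the $F_j$, at most $4m$ along the $Z_i$, and no other
poles. The complement of the $E_j$ and $F_j$ in $Y$ is an open subset of
$\mP(K^9\times V)$, whose complement has codimension at least two. So such a
section is a polynomial in $(t,x)$, homogeneous of degree $12m$. Conversely,
any such polynomial is regular along the $E_j$, and has poles of order at
most $12m$ along the $F_j$. Only the conditions along the $Z_i$ remain.

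The torus $T$ normalizes $U^-$. Hence the space of invariant sections is
spanned by $T$--eigenvectors, that is, by polynomials $t^{\nu}f(x)$ with $f$
a form of degree $12m-\vert\nu\vert$. By Lemma \ref{divisors}, the condition
along $Z_i$ reads $\deg_{v_i}f\le 4m-2\nu_i$. We obtain
\begin{equation}\label{invariants}
R^{U^-}=\bigoplus_{m\in\mN,\;\nu\in\mN^9}
t^{\nu}\,H^0(\Sigma,\varphi(m,\nu)),
\end{equation}
where $\varphi:\mZ^{10}\rightarrow\Pic(\Sigma)$ is the linear map
$$
\varphi(m,\nu)=[12m-\vert\nu\vert;\;4m-2\nu_1,\ldots,4m-2\nu_9].
$$
If $\varphi(m,\nu)=0$, then all $\nu_i=2m$ and $12m=18m$, whence $(m,\nu)=0$.
So $\varphi$ is an isomorphism over $\mQ$. Moreover,
$$
\varphi(1;1,\ldots,1)=[3;2,\ldots,2]=-K_{\Sigma}.
$$
By Lemma \ref{surface}, the open cone $\varphi(\mR_{>0}^{10})$ contains
infinitely many $(-1)$--curves. Each of them has a positive multiple of the
form $\varphi(m,\nu)$ with $(m,\nu)\in\mN^{10}$. Now grade $R^{U^-}$ by
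$\Pic(\Sigma)$ by means of $\varphi$, and apply Lemma \ref{criterion}.
\end{proof}

\medskip

\noindent
{\bf Remark 1.} A normal projective variety with finitely many orbits under a
connected reductive group is unirational. If its complexity is at most one,
then it is a Mori dream space by \cite{Kn93}. So the complexity in Theorem
\ref{main} is minimal.

\medskip

Parabolic induction carries the example over to other groups, in particular
to $\SL(n)$ for $n\ge 18$.

\begin{corollary}\label{rank}
Every connected semisimple group $G'$ of rank at least $17$ acts with finitely
many orbits on a nonsingular projective variety which is not a Mori dream
space.
\end{corollary}

\begin{proof}
The Dynkin diagram of $G'$ is bipartite, so it has nine pairwise non--adjacent
vertices. The corresponding parabolic subgroup $P$ maps onto $\PGL(2)^9$. The
latter group acts on $X$, since the centre of $G$ acts trivially in
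\eqref{action}. The variety $X'=G'\times^PX$ is nonsingular and projective,
and it has finitely many $G'$--orbits. It contains an open subset
$W\cong\mA^k\times X$, and $R(W,M)=K[\mA^k]\otimes R(X,M)$ is not finitely
generated. We conclude by Lemma \ref{open}.
\end{proof}

The local form of finite generation, which governs the existence of flips,
fails as well.

\begin{corollary}\label{local}
There exist a normal affine variety $\hat X$ with at most one singular point,
on which $G\times\mG_m$ acts with finitely many orbits, and a Weil divisor
$\hat M$ on $\hat X$ such that $R(\hat X,\hat M)$ is not finitely generated.
\end{corollary}

\begin{proof}
Let $A$ be an ample divisor on $X$ and let $\hat X=\Spec R(X,A)$. The
complement of the vertex is a principal $\mG_m$--bundle over $X$. For the
pull--back $\hat M$ of $M$, we have
$$
R(\hat X,\hat M)=\bigoplus_{m\ge 0,\;n\in\mZ}H^0(X,\cO_X(mM+nA)).
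$$
The subalgebra of $\mG_m$--invariants is $R(X,M)$, which is not finitely
generated.
\end{proof}

\section{Varieties with a unique closed orbit}

If a connected reductive group acts on a normal projective variety with a
unique closed orbit, then the Picard group has a basis of globally generated
divisors that generate the nef cone \cite[Theorem 1]{Br03}. We now show that
such a variety need not be a Mori dream space. To obtain a nonsingular
example, we let the nine points move on the triangle.

For $j=1,2,3$, let $W_j$ be the vector space with coordinates $x_j$ and
$t_{ij}$ $(i\in I_j)$, where $B$ acts by
$$
t_{ij}\mapsto a_i^{-2}t_{ij},\qquad
x_j\mapsto x_j+\sum_{i\in I_j}c_it_{ij}.
$$
Put
$$
X_1=G\times^B\big(\mP(W_1)\times\mP(W_2)\times\mP(W_3)\big).
$$
Since the $t_i$, $i\in I_j$, generate $L_j$, the formulas $t_{ij}=v_{ij}t_i$
define $B$--equivariant morphisms $P_j\rightarrow\mP(W_j)$. They induce a
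$G$--equivariant morphism $X\rightarrow X_1$. It is birational onto its image,
because the ratios $x_j/t_i$ and $t_k/t_i$ with $i,k\in I_j$ generate the
function field of $Y$. Let $X_2$ be the normalization of that image.

\begin{theorem}\label{simple}
\begin{enumerate}

\item
The nonsingular projective variety $X_1$ has a unique closed $G$--orbit, and it
is not a Mori dream space.

\item
The normal projective variety $X_2$ has finitely many $G$--orbits, of which
exactly one is closed, and it is not a Mori dream space.

\end{enumerate}
\end{theorem}

\begin{proof}
(1) The only $U$--fixed point of $\mP(W_j)$ is the point where all $t_{ij}$
vanish. So $X_1$ has a unique closed orbit.

The group $\Pic(X_1)$ is freely generated by the three hyperplane classes $H_j$
and by the $Z_i$. Put $t_{ij}=0$ for $i\notin I_j$, and
$w_i=(t_{i1},t_{i2},t_{i3})$. The transition formulas \eqref{transition} hold
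for $X_1$, with $w_i$ in place of $t_iv_i$. As in the proof of Theorem
\ref{main} (4), the $U^-$--invariant sections of
$\sum n_jH_j+\sum\lambda_iZ_i$ are therefore spanned by the polynomials
$F(t,x)$ with the following properties: $F$ is homogeneous of degree $n_j$ in
the coordinates of $W_j$, homogeneous of some degree $\nu_i$ in those of $w_i$,
and
$$
\deg_{w_i}F\le\lambda_i-2\nu_i\qquad(1\le i\le 9).
$$
Here $F$ is regarded as a form in $x$, of degree $d=\sum n_j-\vert\nu\vert$,
over the field $K'$ of rational functions in the $t_{ij}$. Giving this section
the degree $[d;\lambda-2\nu]$ defines a grading by $\Pic(\Sigma)$ on the algebra
$A$ of $U^-$--invariants in the Cox ring of $X_1$.

Let $\Sigma'$ be the blow--up of the plane over $K'$ at $[w_1],\ldots,[w_9]$. It
specializes to $\Sigma$, and we identify the two Picard groups. The degree of any
non--zero component of $A$ is effective on $\Sigma'$, and hence on $\Sigma$ by
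semicontinuity.

Now let $[d;\mu]$ be the class of a $(-1)$--curve of $\Sigma$. On $\Sigma'$ it has
Euler characteristic $1$, and its $H^2$ vanishes as $d\ge 0$. So it is effective.
Clearing denominators, we find a non--zero polynomial $F(t,x)$, homogeneous of
degree $d$ in $x$, with $\deg_{w_i}F\le\mu_i$ for all $i$. These conditions are
preserved by rescaling any $w_i$, or the coordinates of any $W_j$. Thus we may
choose $F$ homogeneous of some degrees $\nu_i$ and $n_j$. With $\lambda=\mu+2\nu$,
it gives a non--zero element of $A$ of degree $[d;\mu]$. By Lemmas \ref{surface}
and \ref{criterion}, $A$ is not finitely generated. By the theorem of Had\v{z}iev
and Grosshans, neither is the Cox ring.

(2) The equivariant morphism $X\rightarrow X_2$ is surjective, so $X_2$ has
finitely many orbits. Every closed orbit of $X_2$ is the image of a closed orbit of
$X$, and the latter meets $Y^U=S_{\infty}$. Now $S_{\infty}$ is connected and maps
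to a point of $X_1$, hence to a point of $X_2$. So the closed orbit is unique.

The morphism $X\rightarrow X_2$ is birational, so it identifies the open orbit
$X^0=G\times^BY^0$ with an open subset of $X_2$. The algebra $R(X^0,M)^{U^-}$ is
given by \eqref{invariants}, where $\nu$ now runs over $\mZ^9$. By Lemma
\ref{criterion} it is not finitely generated, so neither is $R(X^0,M)$. Lemma
\ref{open} completes the proof.
\end{proof}

For non--reductive groups, there are singular examples of much smaller dimension.
They are normalized closures of linear spaces in products of projective lines, as
studied in \cite{AB16}. The spaces of polynomials that occur in the proof are
familiar from the theory of power ideals \cite{AP10}.

\begin{proposition}\label{threefold}
The vector group $V\cong\mG_a^3$ has a normal projective equivariant completion with
finitely many orbits which is not a Mori dream space.
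\end{proposition}

\begin{proof}
Choose linear forms $\ell_1,\ldots,\ell_n$ that span $V^*$, such that each $v_i$ is
annihilated by two non--proportional ones. They embed $V$ in
$\mA^n\subset(\mP^1)^n$, and $V$ acts by translations on its closure $\bar V$.
Consider a point of $\bar V$, and let $J$ be the set of its finite coordinates. These
coordinates lie in the image of $V$ in $\mA^J$, since that image is closed. So the
points with a given $J$ form a single orbit, isomorphic to
$V/\bigcap_{k\in J}\ker\ell_k$. Hence $\bar V$ and its normalization $X_3$ have
finitely many orbits.

Any prime divisor in $X_3\setminus V$ dominates an orbit $V/Kv$ with $v\ne 0$. Its
valuation is trivial on $K(V/Kv)$ and negative on some $\ell_k$. So it is the
valuation at infinity of the simple transcendental extension $K(V)$ of $K(V/Kv)$,
that is, $-\deg_v$. Each $v_i$ occurs in this way, as we see by taking the limit of
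$x+sv_i$ for $s\to\infty$. Let $v_1,\ldots,v_r$ $(r\ge 9)$ represent all the lines
that occur. The corresponding divisors form a basis of the class group, so the Cox
ring of $X_3$ is
$$
\bigoplus_{\lambda\in\mZ^r}
\{f\in K[V]~\vert~\deg_{v_i}f\le\lambda_i\text{ for }1\le i\le r\}.
$$
Each summand is spanned by forms. Give a form of degree $d$ in the summand $\lambda$
the degree $[d;\lambda_1,\ldots,\lambda_9]$. The degrees that occur are exactly the
effective classes of $\Sigma$, so Lemmas \ref{surface} and \ref{criterion} apply.
\end{proof}

\medskip

\noindent
{\bf Remark 2.} Two related questions are not settled here. We do not know whether
every nef divisor is semiample on a normal projective variety with finitely many
orbits under a connected linear algebraic group. Nor do we know whether a
{\it nonsingular} projective variety with finitely many orbits under a connected
{\it solvable} linear group is a Mori dream space.

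\end{document}
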